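\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{theoremM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
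\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{probM}[theoremM]{Problem}

\begin{document}

\title[Extensions of realizable GKM$_4$ graphs]{Extensions of realizable GKM$_4$ graphs: coefficient rings and infinite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subrings of $\Q$ over which the graph of every GKM$_4$ manifold of complexity one, respectively two, extends to a torus graph. They are the rings in which $2$, respectively each of $2$ and $3$, is not invertible. Over the integers, we construct in every complexity $c\geq 4$ simply connected GKM manifolds of any degree of independence with monodromy group $\SL_c(\Z)$. No finite cover of their graphs has a nontrivial extension. The proofs use localization to $p$-tori, local torus actions, and homology $3$-spheres with acyclic local systems.
\end{abstract}

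\maketitle

\section{Introduction}

A \emph{GKM manifold over a subring $R\subseteq\Q$} is a closed, connected, orientable manifold $M^{2n}$ with $H^{odd}(M;R)=0$, carrying a smooth effective action of a torus $T=T^k$ with finitely many fixed points, at each of which the weights are pairwise linearly independent~\cite{GKM,GZ}. Both $R=\Q$ and $R=\Z$ are in common use. The fixed points and the invariant $2$-spheres form an $n$-valent graph $\Gamma$, labelled by the weights. The manifold is GKM$_j$ if any $j$ or fewer weights at a fixed point are independent, and its \emph{complexity} is $c=n-k$. We study the following question, recorded in~\cite{GS} for $R=\Z$.

\begin{probM}[Masuda]\label{prob}
Is the labelling of the graph of a GKM$_4$ manifold always the restriction of a $T^n$-labelling? In other words, does $\Gamma$ extend to a torus graph?
\end{probM}

Goertsches and Solomadin~\cite{GS} answered this positively for Hamiltonian actions and, over $\Z$, in complexity one. They point out that the second proof depends on integer coefficients. Solomadin~\cite{So26} added complexity two, and complexity three when the $2$-skeleton $Q_2$ of the orbit space has finite fundamental group. These arguments in small complexity all use that $\pi_1(Q_2)$ is perfect. Homogeneous spaces are treated in~\cite{KS}, and abstract graphs without extensions are constructed in~\cite{So23}.

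Our first result gives the exact hypothesis on the coefficients in complexities one and two (see Theorems~\ref{thm:pos} and~\ref{thm:finite}).

\begin{theoremM}\label{thm:A}
Let $R\subseteq \Q$ be a subring and $k\geq 4$, and consider GKM$_4$ manifolds over $R$ with a $T^k$-action.
\begin{enumerate}[label=(\roman*)]
\item In complexity one, all their graphs extend to torus graphs if and only if $1/2\notin R$.
\item In complexity two, all their graphs extend to torus graphs if and only if $1/2\notin R$ and $1/3\notin R$.
\end{enumerate}
In each negative case there is a simply connected GKM$_k$ counterexample.
\end{theoremM}

Thus $H^{odd}(M;\F_2)=0$ is enough in complexity one, while over $\Q$ extension fails already in dimension $10$ (Example~\ref{ex:ten}). The stabilizers are not assumed to be connected.

By~\cite{GS}, the graph of a GKM$_4$ manifold always has a cover, possibly infinite, that extends to a torus graph. For the counterexamples in Theorem~\ref{thm:A} a cover of degree $2$ or $3$ suffices, and one might expect that a finite cover always does. Our second result shows that this weaker form of Problem~\ref{prob} fails even over $\Z$. It is phrased in terms of the A-monodromy group of~\cite{GS}, recalled in Section~\ref{sec:mon}.

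\begin{theoremM}\label{thm:B}
For all $k\geq4$ and $c\geq 4$ there is a simply connected GKM$_k$ manifold over $\Z$, with a $T^k$-action of complexity $c$, whose A-monodromy group is $\SL_c(\Z)$. No connected finite cover of its graph admits an extension to a labelling of rank $k+1$.

For $c=3$ there is such a manifold over $\Z[1/2]$, and it can be chosen with $\pi_1(Q_2)$ perfect.
\end{theoremM}

In particular, these actions do not extend to effective actions of any larger torus.

Together with Theorem~\ref{thm:finite}, these results decide Problem~\ref{prob} for every ring and every complexity, with one exception. We do not settle complexity three when neither $2$ nor $3$ is invertible, which includes $R=\Z$. There we only prove a dichotomy that strengthens the result of~\cite{So26}, see Proposition~\ref{pr:three}. The last part of Theorem~\ref{thm:B} shows that perfectness of $\pi_1(Q_2)$ alone cannot give a positive answer.

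The positive results come from a mod $p$ version, in degree one, of the acyclicity theorem of Ayzenberg and Masuda~\cite{AM}. The examples come from a realization theorem for prescribed monodromy (Theorem~\ref{thm:real}). It uses the construction of Davis and Januszkiewicz~\cite{DJ} in the twisted form due to Yoshida~\cite{Yo}. Taking dual cells of a triangulation as faces is an idea of Davis~\cite{Da}; for torus manifolds over acyclic orbit spaces see~\cite{MP,So26}. In our examples some faces are deliberately not acyclic. Their cohomology cancels the twisted cohomology of the base.

\section{Monodromy and extensions}\label{sec:mon}

In this section we fix conventions and collect the facts from~\cite{Ku,GS} that we need.

By a \emph{field of $R$} we mean $\Q$, or $\F_p$ with $1/p\notin R$. By universal coefficients and Poincar\'e duality, a closed orientable manifold of even dimension has no odd cohomology over $R$ if and only if it has none over every field of $R$.

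Let $M$ be a GKM$_3$ manifold over $R$. Its graph $\Gamma$ is connected and has a unique compatible connection $\nabla$. Two edges at a vertex lie on a unique $2$-face, which is the graph of a $4$-dimensional component of the fixed set of a subtorus. Attaching a disc to each $2$-face gives the complex $Q_2$.

Choose signs for the weights $\alpha(e)$ such that $\alpha(\overline e)=-\alpha(e)$. For distinct edges $e,e'$ with the same initial vertex there are unique $\eps\in\{\pm1\}$ and $m\in\Z$ with
\begin{equation}\label{eq:cong}
\alpha(\nabla_ee')=\eps\,\alpha(e')+m\,\alpha(e).
\end{equation}
Let $L_v=\Z\str v$ be the free abelian group on the edges starting at $v$, and define $\varphi_e\colon L_{i(e)}\to L_{t(e)}$ by
\[
(\varphi_ex)_{\nabla_ee'}=\eps\, x_{e'}+m\,x_e,\qquad (\varphi_ex)_{\overline e}=-x_e .
\]
Composing along loops gives the \emph{A-monodromy representation} $\pi_1(\Gamma,v)\to\GL(L_v)$, whose image is the \emph{A-monodromy group}. The map $\xi\mapsto(\langle\alpha(e),\xi\rangle)_e$ embeds the cocharacter lattice $\Z^k$ of $T$ into the invariants of $L_v$. Its image is a direct summand because the action is effective.

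\begin{thm}[{\cite{Ku}, \cite[\S4]{GS}}]\label{thm:crit}
Let $q\geq k$. A GKM graph with a labelling of rank $k$ has an extension to a labelling of rank $q$ if and only if the invariants of its A-monodromy representation have rank at least $q$. In particular, it extends to a torus graph if and only if this representation is trivial.
\end{thm}

\begin{lm}[{\cite[\S4]{GS}}]\label{lm:factor}
For a GKM$_4$ manifold the A-monodromy representation factors through $\pi_1(Q_2)$.
\end{lm}

\begin{proof}
Go once around a $2$-face. Modulo the plane spanned by the weights of the face, the transversal weights are pairwise independent, and they change only by the signs $\eps$. So each of the $n-2$ transversal edges returns to itself, with total sign $+1$. These basis vectors and $\Z^k$ span $L_v\otimes\Q$.
\end{proof}

The next lemma computes the monodromy of all our examples. Put $V=\Z^c$ and $L=\Z^k\oplus V$, and regard $L$ as the cocharacter lattice of $T^n=T\times T^c$. The group $\GL(V)$ acts on $L$ and on $T^n$, trivially on the first factor.

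\begin{lm}\label{lm:mon}
Let $M$ be GKM$_3$ and let $\wt M\to M$ be a regular covering with deck group $\pi$. Suppose that the $T$-action lifts to $\wt M$ and extends there to an effective $T^n$-action with $g(t\cdot x)=\rho(g)(t)\cdot gx$ for a homomorphism $\rho\colon\pi\to\GL(V)$. Then the A-monodromy representation is isomorphic to $\pi_1(\Gamma)\to\pi\to\GL(L)$.
\end{lm}

\begin{proof}
At a fixed point $\wt v$ over $v$, choose the signs of the $T^n$-weights so that they restrict to the $\alpha(e)$. They form a basis of $L^*$, and so they identify $L$ with $L_v$. They satisfy congruences of the form~\eqref{eq:cong}, and by $3$-independence these have the same connection and coefficients as their restrictions to $T$. Hence along every edge of $\wt M$ the map $\varphi_e$ becomes the identity of $L$. The identifications at $\wt v$ and $g\wt v$ differ by $\rho(g)$.
\end{proof}

\begin{ex}\label{ex:ten}
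Let $T^4$ act on $(S^2)^4$ by rotations, and let $\ell$ be the tensor product of the four complex tangent lines. The sphere bundle $\wt M=S(\ell\oplus\R)$ has no odd cohomology and carries an action of $T^4\times S^1$, the last circle rotating $\ell$. The antipodal maps of the four spheres induce an antilinear involution of $\ell$. Together with $-1$ on $\R$ it gives a free, orientation preserving involution of $\wt M$, which commutes with $T^4$ and inverts $S^1$.

The quotient $M^{10}$ has $H^{odd}(M;\Z[1/2])=0$. Its weights at a fixed point are $x_1,\dots,x_4$ and one of the sums $x_1\pm x_2\pm x_3\pm x_4$, so it is GKM$_4$ of complexity one. The graph of $\wt M$ is connected, so by Lemma~\ref{lm:mon} the A-monodromy group of $M$ has order two. Hence its graph does not extend.
\end{ex}

\section{Extensions in small complexity}\label{sec:pos}

This section proves the positive half of Theorem~\ref{thm:A}.

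\subsection{The orbit space $2$-skeleton modulo $p$}

Over $\Q$, and over $\Z$ for connected stabilizers, the vanishing of $H^1(Q_2)$ is part of the acyclicity theorem of~\cite{AM}. To treat one prime at a time and allow arbitrary stabilizers we localize to $p$-tori, as is done for the Atiyah--Bredon sequence in~\cite{AFP}.

\begin{pr}\label{pr:H1}
If $M^{2n}$ is a GKM$_3$ manifold with $H^{odd}(M;\F_p)=0$, then $H^1(Q_2;\F_p)=0$.
\end{pr}

\begin{proof}
All coefficients are $\F_p$. We use induction on $n$. For $n\leq2$ the complex $Q_2$ is a point, a segment or a disc. Let $n\geq3$, so that $k\geq3$.

Let $E\cong(\Z/p)^k$ be the $p$-torsion subgroup of $T$, and let $H$ run through its nontrivial subgroups. The Smith inequality gives
\[
\dim H^*(M^H)\leq\dim H^*(M)=\chi(M)=|M^T|=\chi(M^H),
\]
so $M^H$ has no odd cohomology. Its components therefore contain $T$-fixed points. They are orientable: for $p=2$ because $w_1$ has odd degree, and for odd $p$ because their normal bundles are orientable. So they are GKM$_3$ manifolds of smaller dimension, for quotients of $T$. Their graphs are the components of the subgraph $\Gamma^H$ formed by all vertices and those edges whose weight is trivial on $H$.

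Let $a$ be a cellular $1$-cocycle on $Q_2$. By induction $a|_{\Gamma^H}=\delta u_H$ for some function $u_H\colon M^T\to\F_p$. After subtracting $\delta u_E$ we may assume that $a$ vanishes on $\Gamma^E$. Then every $u_H$ is constant on the components of $\Gamma^E$, and we view it as an element of $H^0_T(M^E)$.

Put $A=H^*(BT)$, $S=H_T^*(M)$ and $S_0=H^*_T(M^E)$. Both $S$ and $S_0$ are free $A$-modules. Identify $A^2$ with $\Hom(E,\F_p)$, let $f_H$ be the product of all elements of $A^2$ that are nonzero on $H$, and let $U_H=\{f_H\neq0\}\subset\Spec A$. Then $U_H\cap U_{H'}=U_{HH'}$, and these sets cover the complement $U$ of the origin. If $x\notin M^H$, some character of $T$ is trivial on the stabilizer of $x$ but not on $H$. So the localization theorem gives
\[
S[f_H^{-1}]\cong H_T^*(M^H)[f_H^{-1}].
\]
In particular $S$ is a submodule of $S_0$.

The difference $u_H-u_{H'}$ is constant on the components of $\Gamma^{HH'}$. It therefore comes from $H_T^0(M^{HH'})$ and lies in $S[f_{HH'}^{-1}]$. Thus the $u_H$ glue to a section of degree zero of the sheaf $S_0/S$ over $U$. Since $k\geq3$, we have $H^0(U;\mathcal O)=A$ and $H^1(U;\mathcal O)=0$. Hence this section is the image of some $u\in H_T^0(M^E)$.

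For each $H$ we now have $f_H^r(u-u_H)\in S$ for some $r$. The restrictions of a class in $S$ to two points of the same component of $M^H$ agree in $H^*(BH)$, and $f_H^r$ is nonzero there. So $u-u_H$ is constant on the components of $\Gamma^H$, which means $a=\delta u$ on $\Gamma^H$. Every edge lies in some $\Gamma^H$, and therefore $a=\delta u$.
\end{proof}

\subsection{The positive half of Theorem~\ref{thm:A}}

For a GKM$_4$ manifold let $G\subseteq\GL_c(\Z)$ be the image of $\pi_1(Q_2)$ acting on $L_v/\Z^k$.

\begin{lm}\label{lm:G}
If $G$ is trivial, then $\Gamma$ extends to a torus graph.
\end{lm}

\begin{proof}
The A-monodromy group then lies in the torsion-free abelian group $\Hom(\Z^c,\Z^k)$. Proposition~\ref{pr:H1} applies for all large $p$, so $\pi_1(Q_2)$ has finite abelianization. Hence the A-monodromy group is trivial, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{thm}\label{thm:pos}
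Let $M$ be a GKM$_4$ manifold with $H^{odd}(M;\F_2)=0$. If $c=1$, or if $c=2$ and also $H^{odd}(M;\F_3)=0$, then its graph extends to a torus graph.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:H1}, $G$ has no quotient $\Z/2$, so $G\subseteq\SL_c(\Z)$. This settles $c=1$. For $c=2$ the group $G$ has no quotient $\Z/3$ either, so it maps trivially to the abelianization $\Z/12$ of $\SL_2(\Z)$. The commutator subgroup of $\SL_2(\Z)$ is free. Thus $G$ is a free group without a quotient $\Z/2$, and so it is trivial.
\end{proof}

\begin{pr}\label{pr:three}
Let $M$ be a GKM$_4$ manifold over $\Z$ of complexity three whose graph does not extend to a torus graph. Then $\pi_1(Q_2)$ is infinite and surjects onto $\GL_3(\F_2)$, and no connected finite cover of $\Gamma$ has an extension of rank $k+1$.
\end{pr}

\begin{proof}
The group $G$ is nontrivial by Lemma~\ref{lm:G} and perfect by Proposition~\ref{pr:H1}. The kernel of $\GL_3(\Z)\to\GL_3(\F_2)$ is residually a $2$-group, and all proper subgroups of $\GL_3(\F_2)$ are solvable. So $G$ surjects onto $\GL_3(\F_2)$. It follows that $G$ acts irreducibly on $\Q^3$. It also follows that $G$ is infinite, because $\GL_3(\Z)$ has no element of order $7$. The invariants in $\Q^3$ of a normal subgroup of finite index are thus a proper $G$-submodule, hence zero. Now apply Theorem~\ref{thm:crit} to the cover.
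\end{proof}

\section{GKM manifolds with prescribed monodromy}\label{sec:real}

In this section we reduce the construction of examples to a vanishing condition on a manifold with corners. Fix $k\geq4$, $c\geq1$ and $n=k+c$, and let $V$ and $L$ be as in Section~\ref{sec:mon}.

\subsection{Bases}

\begin{defn}\label{def:base}
A \emph{base} consists of the following data.
\begin{enumerate}[label=(\alph*)]
\item A compact connected smooth $n$-manifold with corners $P$, homotopy equivalent to a finite $2$-complex, with fundamental group $\pi$ and universal cover $\wt P$. The facets of $\wt P$ are embedded, and an element of $\pi$ that preserves a face preserves each facet containing it.
\item A connected embedded facet $B$ of $P$ such that $\pi_1(B)\to\pi$ is onto. The facets of $\wt P$ that do not lie over $B$ are called \emph{old}.
\item A homomorphism $\rho\colon\pi\to\GL(V)$ such that the sum of $TP$ and the flat bundle $V\otimes\R$ has $w_1=w_2=0$.
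\item A label $\lambda(F)\in V/\pm1$ for each old facet $F$, with $\lambda(gF)=\rho(g)\lambda(F)$. The labels of the old facets through any point are distinct members of a basis of $V$.
\end{enumerate}
For a field $\F$, let $\cV$ be the subsheaf of the local system $V^*\otimes\F$ on $P$ whose stalk at a point is the annihilator of the labels of the old facets through that point.
\end{defn}

\begin{thm}\label{thm:real}
Suppose that a base satisfies, for every field $\F$ of $R$,
\begin{equation}\label{eq:van}
H^i(P;\Lambda^q\cV)=0\qquad\text{for all } i>q\geq0 .
\end{equation}
Then there is a simply connected GKM$_k$ manifold over $R$, of dimension $2n$ and with a $T^k$-action, such that $\pi_1(Q_2)\cong\pi_1(B)$ and the A-monodromy representation is $\pi_1(B)\to\pi\to\GL(V)\subset\GL(L)$.
\end{thm}

The proof occupies the rest of this section.

\subsection{New facets and their labels}

A simplicial complex of dimension $d$ is called \emph{Cohen--Macaulay} here if it is $(d-1)$-connected and the link of every simplex with $j$ vertices is $(d-j-1)$-connected of dimension $d-j$. Joins and links inherit this property. We use two known results.
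\begin{itemize}
\item The complex $\mathcal B$ whose simplices are the subsets of bases of $V$, with vectors taken up to sign, is Cohen--Macaulay of dimension $c-1$ (Maazen; see~\cite[Theorem~4.2]{CP}).
\item Let $X$ be Cohen--Macaulay of dimension at least $d$. A simplicial map from a PL triangulation of $\partial D^d$ to $X$ which is injective on each simplex extends to such a map on a PL triangulation of $D^d$ \cite[Theorem~2.4]{GRW}.
\end{itemize}

\begin{lm}\label{lm:label}
One can cut $B$ into \emph{new} facets, and label their lifts equivariantly by elements of $L/\pm1$, so that $P$ becomes a smooth manifold with corners with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The faces contained in $B$ are balls, and form a regular CW structure on $B$.
\item The labels of all facets through a point of $\wt P$ are distinct members of a basis of $L$, and any $c$ or fewer of them have independent images in $V$.
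\end{enumerate}
\end{lm}

\begin{proof}
Let $\mathcal X$ be the join of $\mathcal B$ with the simplex on the standard basis $b_1,\dots,b_k$ of $\Z^k$. It is Cohen--Macaulay of dimension $n-1$, and $\pi$ acts on it.

Triangulate $P$ so that all faces are subcomplexes. For a simplex $s$ in the preimage $\wt B$ of $B$, let $\sigma(s)$ be the set of labels of the old facets containing $s$. Then
\[
\dim s\leq n-1-|\sigma(s)|=\dim\lk_{\mathcal X}\sigma(s).
\]
By induction on $\dim s$ we retriangulate $s$ and map it to $\lk_{\mathcal X}\sigma(s)$, injectively on each simplex. The map already given on $\partial s$ has values in this link, because $\sigma(s')\supseteq\sigma(s)$ for $s'\subset s$. So the second result above provides the extension. We do this for one simplex in each $\pi$-orbit and translate. (It does no harm if two of the resulting simplices have the same vertices.)

The new facets are the cells dual to the vertices of the new triangulation of $B$, each labelled by the image of its vertex. The faces in $B$ are the dual cells of the triangulated old faces of $B$, which gives (i). The labels through any point are the distinct vertices of a simplex of $\mathcal X$.

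For each vertex $v$ of $B$ labelled by some $b_i$, choose $w_v\in V$, change the label of one lift of $v$ to $(b_i,w_v)$, and extend equivariantly. The labels through a point are still part of a basis of $L$. The independence required in (ii) amounts to finitely many Zariski open conditions on the $w_v$. Each of them is nonempty, since the labels in $V$ through a point are independent and the remaining images vary freely. So a generic choice gives (ii).

At this stage $P$ is a PL manifold with corners, and we smooth it (compare~\cite[\S17]{Da}). Choose compatible collars. Each open face $F^\circ$ of codimension $j$ then has a neighbourhood $F^\circ\times[0,1)^j$, which is untwisted by (a) and (i). The interior of $P$ has a smoothing. Apply the relative product structure theorem for smoothings of PL manifolds~\cite[Part~I]{HM} to the faces in order of increasing dimension. After shrinking the collars, we obtain a smoothing that is a product on every $F^\circ\times(0,1)^j$. Such a smoothing extends over the boundary.
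\end{proof}

\subsection{The manifold and its graph}

Let $\wt M$ be the quotient of $\wt P\times T^n$ in which the torus over a point is divided by the subtorus generated by the labels through that point. Over a collar $F^\circ\times[0,1)^j$ it is
\[
F^\circ\times\{z\in\C^j : |z_i|<1\text{ for all }i\}\times T^{n-j},
\]
with $|z_i|^2$ as collar coordinates. These charts make $\wt M$ a smooth locally standard $T^n$-manifold. The group $\pi$ acts smoothly, freely and properly by $g[x,t]=[gx,\rho(g)t]$. Put $M=\wt M/\pi$, and let $\mu\colon M\to P$ be the projection. The manifold $M$ is closed, it is orientable by (c), and $T$ acts effectively on it.

By Lemma~\ref{lm:label}(ii), the stabilizer in $T$ of a point over an open face of codimension $j$ has dimension $\max(0,j-c)$. At most $c$ old facets meet, so all faces of dimension less than $k$ lie in $B$. Hence the orbits of dimension at most $i$, for $i\leq2$, are those over the $i$-skeleton of $B$. So $\Gamma$ is the $1$-skeleton of $B$ and $Q_2$ is its $2$-skeleton.

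The weights at a fixed point are the restrictions to $\Z^k$ of the basis dual to the $n$ labels. Any $k$ of them are independent, because the complementary $c$ labels span $V\otimes\Q$. The monodromy is given by Lemma~\ref{lm:mon}.

\subsection{Cohomology}

Let $\cH$ and $\cG$ be the subsheaves of the local system $L^*\otimes\F$ on $P$ that annihilate all labels, respectively the old labels, through a point. Then $\cG=\F^k\oplus\cV$ and $R^q\mu_*\F=\Lambda^q\cH$. The method below is familiar from toric varieties~\cite[\S12]{Dan}, and the duality is a version of tropical Poincar\'e duality~\cite{JSS}.

\begin{lm}\label{lm:coh}
For every field $\F$ of $R$ we have $H^i(P;\Lambda^q\cH)=0$ for $i\neq q$. Consequently $H^{odd}(M;R)=0$.
\end{lm}

\begin{proof}
A surjection of vector spaces $E\to N$ with kernel $E'$ gives the exact Koszul sequence
\begin{equation}\label{eq:kos}
0\to\Lambda^qE'\to\Lambda^qE\to\Lambda^{q-1}E\otimes N\to\dots\to S^qN\to0 .
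\end{equation}
We apply it twice, stalk by stalk. Both times $N$ is a sum of constant sheaves on facets, and $E\to N$ is evaluation on their labels, with a sign chosen for each label. Then $S^jN$ is a sum of constant sheaves on intersections of these facets, indexed by monomials.

First let $F$ be a face in $B$, lifted to $\wt P$. On $F$ take $E=L^*\otimes\F$ and use the old facets. The intersections are disjoint unions of balls. So~\eqref{eq:kos} is an acyclic resolution of $\Lambda^q\cG|_F$ of length $q$, and
\begin{equation}\label{eq:face}
H^i(F;\Lambda^q\cG)=0\qquad\text{for } i>q.
\end{equation}

Next, on $P$, take $E=\cG$ and use the new facets, so that $E'=\cH$. For $j\geq1$ the sheaf $\Lambda^{q-j}\cG\otimes S^jN$ has no cohomology above degree $q-j$, by~\eqref{eq:face}. The hypercohomology spectral sequence of~\eqref{eq:kos} therefore shows that $H^i(P;\Lambda^q\cH)$ injects into $H^i(P;\Lambda^q\cG)$ for $i>q$. The latter group vanishes by~\eqref{eq:van}, since $\Lambda^q\cG$ is a sum of sheaves $\Lambda^{r}\cV$ with $r\leq q$.

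For $i<q$ we use duality. Near a point lying on $j$ facets, extend their labels to a basis of $L$. Then $\cH$ is a sum of $n$ sheaves of rank one. Of these, $j$ are constant off one of the facets and extended by zero, and the others are constant. By (c), $\Lambda^n\cH$ is thus the orientation sheaf of the interior of $P$, extended by zero. So $\Lambda^n\cH[n]$ is the dualizing complex of $P$. The wedge product gives a map
\[
\Lambda^q\cH\longrightarrow R\mathcal Hom(\Lambda^{n-q}\cH,\Lambda^n\cH).
\]
Locally it is a sum of exterior tensor products of the corresponding maps on $\R$ and $[0,\infty)$. These are isomorphisms, since duality on the half-line exchanges the constant sheaf and its extension by zero from $(0,\infty)$. By Verdier duality, $H^i(P;\Lambda^q\cH)$ is dual to $H^{n-i}(P;\Lambda^{n-q}\cH)$, which vanishes for $i<q$.

Hence the Leray spectral sequence of $\mu$ is concentrated in even total degree for every field of $R$.
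\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

It remains to make $M$ simply connected. Over the interior $P^\circ$ the manifold $M$ is $T\times X$, where $X=(\wt P^\circ\times T^c)/\pi$ has dimension $d=n+c\geq6$. The complement of $T\times X$ has codimension two, and the fibre $T^n$ is null-homotopic in $M$ because $P$ has a vertex. So $\pi_1(M)$ is generated by loops in the zero section $P^\circ\subset X$.

Let $K\to P^\circ$ be a homotopy equivalence from a finite $2$-complex, and move it to an embedding $K\subset X$. By (c), $X$ is parallelizable near $K$. By immersion theory and general position, a small regular neighbourhood $U$ of $K$ in $X$ therefore embeds in $S^d$. Let $U'$ be the closure of $S^d\setminus U$, and let $M'$ be obtained from $M$ by replacing $T\times U$ with $T\times U'$. Only free orbits are affected, so $\Gamma$ and $Q_2$ do not change.

The space $U$ is $R$-acyclic by the case $q=0$ of~\eqref{eq:van}, and so is $U'$ by Alexander duality. Collapsing $T\times U$, respectively $T\times U'$, onto $T$ maps $M$ and $M'$ to the same space by $R$-homology equivalences. Hence $H^{odd}(M';R)=0$.

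Since $K$ has codimension at least three, $U'$ is simply connected, $\pi_1(\partial U)=\pi_1(U)$, and removing $T\times U$ does not change $\pi_1(M)$. By van Kampen's theorem $\pi_1(M')$ is the quotient of $\pi_1(M)$ by the image of $\pi_1(U)$, which is trivial. So $M'$ is the required manifold. \qed

\section{Realizable GKM graphs without extensions}\label{sec:ex}

In this section we exhibit two families of bases and complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Proof of Theorem~\ref{thm:A}}

Theorem~\ref{thm:pos} gives the positive statements. The negative ones are the cases $p=2,3$ of the next result.

\begin{thm}\label{thm:finite}
Let $p$ be a prime, $k\geq4$ and $c\geq p-1$. There is a simply connected GKM$_k$ manifold over $\Z[1/p]$, with a $T^k$-action of complexity $c$, whose A-monodromy group has order $p$. In particular its graph does not extend to a torus graph.
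\end{thm}

\begin{proof}
Let $\Delta=\Delta^{p-1}\times[0,1]^{c-p+1}$ be the polytope of the toric variety $Y=\C P^{p-1}\times(\C P^1)^{c-p+1}$, with its facets labelled by their normal vectors in $V$. Let $\pi=\Z/p^2$ act on $Y$, $\Delta$ and $V$ through the cyclic permutation of the homogeneous coordinates of $\C P^{p-1}$. This action is free on the proper faces of $\Delta^{p-1}$ modulo its kernel.

Let $Z$ be the product of $D^{k-3}$ with the complement of an open ball in the lens space $L(p^2,1)$, with its corners rounded. Put
\[
P=(\wt Z\times\Delta)/\pi,\qquad B=(\partial\wt Z\times\Delta)/\pi .
\]
Conditions (a), (b) and (d) of Definition~\ref{def:base} hold. Since $Z$ is parallelizable, the bundle in (c) is stably the sum of two copies of $V\otimes\R$. So it has $w_1=0$ and $w_2=w_1(V\otimes\R)^2$. This class is zero for odd $p$. It is also zero for $p=2$, because the nonzero class in $H^1(\Z/4;\F_2)$ has square zero.

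As in Lemma~\ref{lm:coh}, the group $H^i(\Delta;\Lambda^q\cV)$ vanishes for $i\neq q$ and equals $H^{2q}(Y;\F)$ for $i=q$. The group $\pi$ acts trivially on it. The Leray spectral sequence of $P\to Z$ gives
\[
H^i(P;\Lambda^q\cV)\cong H^{i-q}(Z;\F)\otimes H^{2q}(Y;\F).
\]
As $Z$ is $\Z[1/p]$-acyclic, \eqref{eq:van} holds and Theorem~\ref{thm:real} applies.
\end{proof}

\subsection{Homology spheres with an acyclic local system}

From now on let $c\geq3$ and $G=\SL_c(\Z)$. Put $R=\Z$ if $c\geq4$, and $R=\Z[1/2]$ if $c=3$. We write $v_1,\dots,v_c$ for the standard basis of $V$, and $e_{ij}=1+E_{ij}$ for the elementary matrices. The following facts are standard; we include the short proofs.

\begin{lm}\label{lm:alg}
\begin{enumerate}[label=(\roman*)]
\item The ring homomorphism $\Z G\to\Z\times\End V\times\End V^*$ is surjective.
\item The modules $V$, $V^*$ and $\Lambda^2V^*$ have no coinvariants, and $H_1(G;V)\otimes R=H_1(G;V^*)\otimes R=0$.
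\end{enumerate}
\end{lm}

\begin{proof}
(i) The element $e_{ij}-1$ maps to $(0,E_{ij},-E_{ji})$. For distinct $i,j,l$, the product $(e_{ij}-1)(e_{jl}-1)$ maps to $(0,E_{il},0)$. These elements and $1$ generate the target.

(ii) The inverse transpose exchanges $V$ and $V^*$. The claim on coinvariants follows from $(e_{jl}-1)v_l=v_j$ and $(e_{jl}-1)(v_i\wedge v_l)=v_i\wedge v_j$. For the rest it suffices to show that $H^1(G;\F^c)=0$ for each field $\F$ of $R$.

Let $f$ be a cocycle. If $r\neq j$ and $l\neq i$, then $e_{ij}$ and $e_{rl}$ commute, and so
\[
f(e_{ij})_l\,v_r=f(e_{rl})_j\,v_i .
\]
Whenever we can choose $r\notin\{i,j,l\}$, this gives $f(e_{ij})_l=0$. The only exception is $c=3$ with $i,j,l$ distinct. There $r=i$ gives $f(e_{ij})_l=f(e_{il})_j$, while the $j$-th coordinate of the relation $e_{ij}e_{jl}=e_{il}e_{jl}e_{ij}$ gives $f(e_{ij})_l+f(e_{il})_j=0$. Since $2$ is invertible in this case, both vanish.

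So $f(e_{ij})=a_{ij}v_i$. The $i$-th coordinate of the same relation gives $a_{il}=a_{jl}$. Writing $a_l$ for this common value, we see that $f$ is the coboundary of $\sum_l a_lv_l$.
\end{proof}

\begin{pr}\label{pr:N}
There is an integral homology $3$-sphere $N$ with a surjection $\pi_1(N)\to G$ such that $H_1(N;V^*\otimes R)=0$.
\end{pr}

\begin{proof}
From a finite presentation of $G$, build an oriented $4$-dimensional handlebody $W$ with $\pi_1(W)=G$ and with handles of index at most two. Let $m$ be the number of $2$-handles. For $E=\Z,V,V^*$ the group $H_2(W;E)$ is a direct summand of $C_2(W;E)=E^m$. By Lemma~\ref{lm:alg}(ii), both $H_2(W;V)$ and $H_2(W;V^*)$ have rank $c\,\chi(W)$.

We change the attaching circles so that the intersection pairings
\[
H_2(W;\Z)\times H_2(W;\Z)\to\Z,\qquad H_2(W;V)\times H_2(W;V^*)\to\Z
\]
become perfect. The moves are those of Wall's realization theorem~\cite[Theorem~5.8]{Wa}. Push a strand of the $i$-th circle along an arc representing $g\in G$ and through the $j$-th circle, carrying the framing along. This does not change the cellular chain complex over $\Z G$. The trace of the homotopy has one double point, whose sign we may choose. So each pairing changes by the restriction of the pairing on $2$-chains with matrix $\pm(gE_{ij}+g^{-1}E_{ji})$. Twisting the $i$-th framing adds $\pm E_{ii}$. We can therefore add any diagonal integer matrix, and $A+A^*$ for any $m\times m$ matrix $A$ over $\Z G$.

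In particular we can add any symmetric integer matrix. Since $H_2(W;\Z)$ is a summand of $\Z^m$, we can make the first pairing perfect. Next use Lemma~\ref{lm:alg}(i) to choose $A$ with image zero over $\Z$ and over $\End V^*$, and with any prescribed image over $\End V$. The image of $A^*$ over $\End V$ is the transpose of that of $A$ over $\End V^*$, hence zero. So this move keeps the first pairing and adds an arbitrary pairing $V^m\times (V^*)^m\to\Z$ to the second. As the two summands have equal rank, we can make the second pairing perfect too.

Let $N=\partial W$. It is connected, and $\pi_1(N)\to G$ is onto. Since $H_1(W;V)\otimes R=0$, we have
\[
H_2(W,N;V^*\otimes R)\cong H^2(W;V^*\otimes R)\cong\Hom(H_2(W;V),R).
\]
By perfectness, $H_2(W;V^*\otimes R)$ maps onto this group. So $H_1(N;V^*\otimes R)$ injects into $H_1(W;V^*\otimes R)=0$. The same argument with integer coefficients, using $H_1(G;\Z)=0$, gives $H_1(N;\Z)=0$.
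\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Take $N$ from Proposition~\ref{pr:N}, with a Riemannian metric and a point $x_0$. For small $\eps>0$ put
\[
P=\{(x,y)\in N\times D^{n-3} : \operatorname{dist}(x,x_0)\geq\eps(2+y_i)\ \text{ for } i=1,\dots,c\},
\]
and let $B$ be the facet $|y|=1$. Then $P\simeq N\setminus\{x_0\}$ is acyclic and has the homotopy type of a finite $2$-complex. Since $n\geq7$, we have $\pi_1(B)=\pi_1(P)=\pi_1(N)$. Let $\rho$ be the surjection onto $G$.

The other $c$ facets form a set $C\cong S^2\times D^{n-3}$. The $i$-th of them is the part of $C$ where $y_i$ is the largest of $y_1,\dots,y_c$. As $C$ is simply connected, we may label the facets in one lift of $C$ by $v_1,\dots,v_c$ and extend equivariantly. This is a base.

We check~\eqref{eq:van}. The case $q=0$ holds because $P$ is acyclic. Let $q\geq1$. On $C$ the sheaf $\Lambda^q\cV$ is pulled back from $D^{n-3}$, where it is constant along open rays and has zero stalk at the origin. So $H^*(C;\Lambda^q\cV)=0$, and
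\[
H^i(P;\Lambda^q\cV)\cong H^i(P,C;\Lambda^qV^*\otimes\F)\cong H^i(N,x_0;\Lambda^qV^*\otimes\F).
\]
For $i>q$ this equals $H_{3-i}(N;\Lambda^qV^*\otimes\F)$ by Poincar\'e duality. Only $(i,q)=(3,1)$, $(3,2)$ and $(2,1)$ need to be considered. The first two groups are coinvariants, which vanish by Lemma~\ref{lm:alg}(ii). The third then vanishes by Proposition~\ref{pr:N} and universal coefficients.

Theorem~\ref{thm:real} now gives a simply connected GKM$_k$ manifold over $R$ whose A-monodromy group is $\SL_c(\Z)$, acting on $\Z^k\oplus V$. The group $\pi_1(Q_2)\cong\pi_1(N)$ is perfect. The A-monodromy group of a connected finite cover of the graph has finite index in $\SL_c(\Z)$. It contains a nontrivial power of each $e_{ij}$, so its invariants are $\Z^k$. By Theorem~\ref{thm:crit} the cover has no extension of rank $k+1$. \qed

\begin{rem}
For $c=3$, no other choice of homology sphere or representation makes this base work over $\Z$. By the proof of Proposition~\ref{pr:three}, a nontrivial homomorphism $\pi_1(N)\to\GL_3(\Z)$ is surjective modulo $2$. Since $H^1(\GL_3(\F_2);\F_2^3)\neq0$, inflation gives $H^1(N;V\otimes\F_2)\neq0$. Then $H^2(N;V^*\otimes\F_2)\neq0$ by duality, and~\eqref{eq:van} fails. Whether a different base satisfies~\eqref{eq:van} over $\Z$ with $c=3$ and $\rho\neq1$ remains open.
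\end{rem}

\end{document}
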